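\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Rank-Two Monotonicity]{A Short Proof of Discrete Monotonicity in Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11H06, 52C05; Secondary 52C07}
\keywords{discrete monotonicity, lattice polygons, residue classes, successive minima}

\begin{document}

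\begin{abstract}
Malikiosis showed that the Betke--Henk--Wills conjecture would follow from a monotonicity property of the normalized residue counts of a convex set. Xue recently established this property for subgroups of rank at most two. We give a short, self-contained proof of Xue's theorem. It uses only convexity and elementary counting, and it yields a slightly stronger inequality in the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $K\subseteq\R^d$ be a convex body and $\Lambda$ a lattice of rank $d$. Denote by $\lambda_1\leq\dots\leq\lambda_d$ the successive minima of $(K-K)/2$, so that $\lambda_j$ is the smallest dilation factor for which the lattice points of this body span a space of dimension at least $j$. The conjectured discrete form of Minkowski's second theorem is
\begin{equation}\label{eq:bhw}
  \#(K\cap\Lambda)\leq\prod_{j=1}^d\left\lfloor\frac{2}{\lambda_j}+1\right\rfloor.
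\end{equation}
Betke, Henk, and Wills \cite{BHW} proposed \eqref{eq:bhw} for origin-symmetric bodies and settled their conjecture in the plane. The formulation for all convex bodies and the proof for $d\leq3$ are due to Malikiosis \cite{Malikiosis}. For estimates in higher dimensions, see Tointon \cite{Tointon}.

Classical proofs of Minkowski's theorem compare the volumes of a body modulo different dilates of a discrete subgroup \cite{BWZ}. Malikiosis proposed the following analogue for lattice points. Given a subgroup $\Gamma\leq\Lambda$ and a positive integer $r$, let
$$D_\Lambda(K,r\Gamma):=\#\{x+r\Gamma:x\in K\cap\Lambda\}.$$
The \emph{discrete monotonicity property} requires that, for each $\Gamma$, the ratio $D_\Lambda(K,r\Gamma)/r^{\rank\Gamma}$ never increase with $r$. It implies \eqref{eq:bhw} by \cite[Theorem~4.2.1]{Malikiosis}. Xue \cite[Theorem~1.1]{Xue} proved the required monotonicity for $\rank\Gamma\leq2$, and our purpose is to give a simpler proof of that result.

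\begin{theorem}[Xue]\label{thm:main}
Suppose that $\Gamma$ is a subgroup of rank $k\leq2$ of a lattice $\Lambda\subseteq\R^d$. For every compact convex set $K\subseteq\R^d$ and all integers $1\leq r\leq s$,
$$\frac{D_\Lambda(K,r\Gamma)}{r^k}\geq\frac{D_\Lambda(K,s\Gamma)}{s^k}.$$
\end{theorem}

The proof in \cite{Xue} is the only earlier one known to us. It reduces the theorem to a lattice polygon whose lattice points are distinct modulo $r+1$, and interprets the difference between the counts at $r+1$ and at $r$ as a number of segments in the polygon. The directions of these segments are controlled by placing the polygon in a box, by means of the transference inequality of Ambro and Ito \cite{AmbroIto}. This requires $r\geq3$, and the case $r=2$ is treated with maximal lattice-free sets. The images of the segments are then completed to a cover of $(\Z/r\Z)^2$ by $2r+1$ lines, and a further argument estimates the union of an arbitrary subfamily of such a cover.

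We keep Xue's reduction and the use of segments. We also use three short observations about them \cite[Lemmas~4.1--4.3]{Xue}, which are proved and credited where they occur. The simplification comes from two other steps. First, doubling a coset representative shows directly that two segment directions generate a sublattice of index at most two (Lemma~\ref{lem:directions}). This replaces the transference inequality, the box, and the separate proof for $r=2$, and it lets us join congruent points in any order. Second, we count residue classes directly (Proposition~\ref{prop:planar}): either two directions already supply enough classes, or the missing classes fit into two triangles. This replaces both the construction of the cover and the estimate for its subfamilies.

\section{Preliminaries}\label{sec:preliminaries}

Let $A$ be a finite subset of a lattice $L$, and let $m$ be a positive integer. A class modulo $mL$ is \emph{represented} if it meets $A$ and \emph{missing} otherwise. We write $N_m(A)$ for the number of represented classes. The set $A$ is \emph{lattice-convex} if it is the intersection of $L$ with a convex set, or equivalently with $\conv(A)$. A vector $v$ is \emph{primitive} if it belongs to a basis of $L$. For such $v$ and real $\lambda\geq0$, a segment $[x,x+\lambda v]$ has \emph{lattice length} $\lambda$, whether or not its endpoints are in $L$.

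In the setting of Theorem~\ref{thm:main}, let $z_1+\Gamma,\dots,z_h+\Gamma$ be the cosets that meet the finite set $K\cap\Lambda$. The sets $A_j=(K-z_j)\cap\Gamma$ are lattice-convex in $L=\Gamma$. Each coset of $m\Gamma$ lies in a single coset of $\Gamma$, so
\begin{equation}\label{eq:slices}
  D_\Lambda(K,m\Gamma)=N_m(A_1)+\dots+N_m(A_h).
\end{equation}
We may therefore study one lattice-convex set at a time. The following reduction is a form of \cite[Lemma~3.1]{Xue}, and the fact about longest chords in its proof appears in \cite[Lemma~1]{BaranyFuredi}.

\begin{lemma}[Vertex deletion]\label{lem:deletion}
Let $L$ have rank two and let $s$ be a positive integer. Every nonempty finite lattice-convex set $A\subseteq L$ has a lattice-convex subset $B$ with $N_s(B)=N_s(A)$ whose convex hull $P$ satisfies $(P-P)\cap sL=\{0\}$.
\end{lemma}

\begin{proof}
Take a smallest lattice-convex $B\subseteq A$ with $N_s(B)=N_s(A)$, and suppose that $sw\in P-P$ for some nonzero $w\in L$. As a line parallel to $w$ moves across $P$, the length of its intersection with $P$ varies linearly between consecutive positions at which it passes through a vertex. Hence some longest chord parallel to $w$ contains a vertex $z$, necessarily as an endpoint. This also holds if $P$ is a segment. It follows that one of $z\pm sw$ lies in $P\cap L=B$, so $N_s(B\setminus\{z\})=N_s(B)$. Since $P\setminus\{z\}$ is convex, $B\setminus\{z\}$ is lattice-convex, contrary to the choice of $B$.
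\end{proof}

\section{Segments joining congruent points}\label{sec:links}

In this section $L$ has rank two, $r\geq2$, and $s=r+1$. We consider a nonempty finite lattice-convex set $A\subseteq L$, with convex hull $P$, such that
\begin{equation}\label{eq:standing}
  (P-P)\cap sL=\{0\}\qquad\text{and}\qquad N_r(A)<r^2.
\end{equation}
By the first condition, the points of $A$ are distinct modulo $sL$, and $P$ contains no segment of lattice length $s$ or more.

In each represented class modulo $rL$, list the points of $A$ in any order and join each point to the next by a segment. We call these segments \emph{links}. As the edges of a graph on $A$, they form no cycle, and their number is
\begin{equation}\label{eq:t}
  t=|A|-N_r(A)=N_s(A)-N_r(A).
\end{equation}
The lattice length of a link is a positive multiple of $r$ smaller than $s$, so it equals $r$. No two links are collinear, because their convex hull would have lattice length at least $s$.

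\begin{lemma}[Directions of links]\label{lem:directions}
The primitive directions $u,v$ of two nonparallel links form a basis of $L$.
\end{lemma}

\begin{proof}
The convex set $P-P$ contains $\pm ru$ and $\pm rv$. As $r/s\geq2/3$, it contains $s(\alpha u+\beta v)$ whenever $|\alpha|+|\beta|\leq2/3$. Thus \eqref{eq:standing} gives
\begin{equation}\label{eq:short}
  \alpha u+\beta v\in L\setminus\{0\}\quad\Longrightarrow\quad|\alpha|+|\beta|>\tfrac23.
\end{equation}
Suppose that $L'=\Z u+\Z v$ is not all of $L$. Any nonzero class of $L/L'$ has a representative $w=\alpha u+\beta v$ with $|\alpha|,|\beta|\leq1/2$. For suitable signs, the coefficients of the lattice vector $2w\pm u\pm v$ have absolute values $1-2|\alpha|$ and $1-2|\beta|$. Their sum is less than $2/3$ by \eqref{eq:short} applied to $w$, so both vanish by a second application of \eqref{eq:short}. Hence the only nonzero class is that of $(u+v)/2$, and $(u+v)/2,(u-v)/2$ is a basis of $L$.

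We rule out this possibility as in \cite[Lemma~4.2]{Xue}. In the basis just found, one link is the ascending diagonal of an axis-parallel lattice square of side $r$, and the other is the descending diagonal of its translate by some $(a,c)\in\Z^2$. Swapping the axes turns $(a,c)$ into $(c,a)$. Reversing the second axis exchanges the roles of the links and turns $(a,c)$ into $(-a,c)$. We may thus take the links to be
$$[(0,0),(r,r)]\quad\text{and}\quad[(a,c+r),(a+r,c)],\qquad a\geq c\geq0.$$
Then $P-P$ contains
$$\frac{r}{r+c}\,(a+r,c)+\frac{c}{r+c}\,(r,-r)=\Bigl(r+\frac{ar}{r+c},\,0\Bigr).$$
Since it does not contain $(s,0)$, we have $ar<r+c\leq r+a$. For $r\geq2$ this leaves only $a=c\in\{0,1\}$. Now $(a,a)$ and $(r,r)$ lie on the first link, while $(a,r)$ and $(r,a)$ lie between $(a,a)$ and the endpoints of the second. So $P$ contains $[a,r]^2$, and $N_r(A)=r^2$, contrary to \eqref{eq:standing}.
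\end{proof}

Consequently $L$ has a basis $e_1,e_2$ such that every link is parallel to $e_1$, $e_2$, or $e_1-e_2$. This is clear if at most one direction occurs. Otherwise take two occurring directions as $e_1,e_2$. By Lemma~\ref{lem:directions}, the only other candidates, up to sign, are $e_1+e_2$ and $e_1-e_2$, and at most one of them occurs. Reversing $e_2$ if needed gives the claim.

Give the point $x_1e_1+x_2e_2$ the third coordinate $x_3=-x_1-x_2$, so that
$$L=\{(x_1,x_2,x_3)\in\Z^3:x_1+x_2+x_3=0\}.$$
The three coordinates play symmetric roles, and any two of them identify $L$ with $\Z^2$. Exactly one coordinate $x_i$ is constant along a given link. We call $i$ the \emph{type} of the link and the constant value its \emph{level}. On the lattice points of the link, each of the other two coordinates runs through $s$ consecutive integers. The next lemma restates the intersection argument of \cite[Lemma~4.3]{Xue} in these coordinates.

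\begin{lemma}[Sum of three levels]\label{lem:levels}
If links of types $1,2,3$ have levels $c_1,c_2,c_3$, then $|c_1+c_2+c_3|\leq r-1$.
\end{lemma}

\begin{proof}
For $i\neq j$, each of the links of types $i$ and $j$ contains a lattice point with $x_i\equiv c_i$ and $x_j\equiv c_j\pmod s$. These two points are congruent modulo $sL$ and therefore equal. So the three links meet pairwise. With $\sigma=c_1+c_2+c_3$, the meeting points are
$$(c_1-\sigma,c_2,c_3),\qquad(c_1,c_2-\sigma,c_3),\qquad(c_1,c_2,c_3-\sigma).$$
On each link, two of these points bound a segment of lattice length $|\sigma|$. Thus $|\sigma|\leq r$. If equality held, the links would be the three sides of a triangle and would form a cycle.
\end{proof}

\section{Counting represented and missing classes}\label{sec:counting}

Theorem~\ref{thm:main} allows a planar residue count to grow by the factor $(1+1/r)^2$ from modulus $r$ to modulus $r+1$. We show that a smaller factor suffices as soon as one class is missing.

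\begin{proposition}[Consecutive moduli]\label{prop:planar}
Let $r$ be a positive integer. If a finite lattice-convex subset $A$ of a rank-two lattice $L$ satisfies $N_r(A)<r^2$, then
\begin{equation}\label{eq:planar}
  N_{r+1}(A)\leq\Bigl(1+\frac2r\Bigr)N_r(A).
\end{equation}
\end{proposition}

\begin{proof}
We may suppose that $A$ is nonempty, and then $r\geq2$. Passing to the subset given by Lemma~\ref{lem:deletion} for $s=r+1$ preserves $N_s(A)$ and does not increase $N_r(A)$. We may therefore assume \eqref{eq:standing} and use the links and coordinates of Section~\ref{sec:links}. Write $N=N_r(A)$. By \eqref{eq:t}, our goal is $2N\geq rt$.

Let $a_i$ and $b_i$ be the smallest and largest levels of links of type $i$, and let $I_i=[a_i,b_i]\cap\Z$. If type $i$ does not occur, let $I_i=\varnothing$. Put $n_i=|I_i|$ and $n=n_1+n_2+n_3$, and number the coordinates so that $n_1\geq n_2\geq n_3$. Links of the same type have distinct levels, so $t\leq n$. It is enough to prove
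\begin{equation}\label{eq:goal}
  2N\geq rn.
\end{equation}

As in \cite[Lemma~4.1]{Xue}, convexity fills the space between parallel links. For $c\in I_i$, the line $x_i=c$ meets the convex hull of the type-$i$ links at levels $a_i$ and $b_i$ in a segment of lattice length $r$. This segment contains $r$ consecutive lattice points of the line, all of which belong to $A$. Hence, for $x\in L$,
\begin{equation}\label{eq:strips}
  x_i\in I_i+r\Z\ \text{ for some }i\quad\Longrightarrow\quad x+rL\text{ is represented}.
\end{equation}
Since some class is missing, every $n_i$ is less than $r$.

\smallskip
\emph{Case 1: $n_2+n_3\leq r$.} Using \eqref{eq:strips} for $i=1,2$ gives $N\geq rn_1+(r-n_1)n_2$. As $n_2\geq n_3$,
$$2N\geq2rn_1+(r-n_1)(n_2+n_3)=rn+n_1(r-n_2-n_3)\geq rn.$$

\smallskip
\emph{Case 2: $n_2+n_3>r$.} Then $n>r$, and all three types occur because $n_2<r$. By Lemma~\ref{lem:levels}, the integers
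$$p=r-1-(b_1+b_2+b_3),\qquad q=r-1+(a_1+a_2+a_3)$$
are nonnegative. Since $n_i=b_i-a_i+1$, they satisfy
\begin{equation}\label{eq:pq}
  p+q=2r+1-n\leq r.
\end{equation}
Let $x+rL$ be a missing class. By \eqref{eq:strips}, there are integers $y_i\equiv x_i\pmod r$ with $b_i<y_i<a_i+r$. The triple $(y_1,y_2,y_3)$ determines the class. Its sum is divisible by $r$, and
$$0<r+2-p\leq y_1+y_2+y_3\leq2r-2+q<3r.$$
If the sum is $r$, the three positive integers $y_i-b_i$ add up to $p+1$, which allows at most $\binom p2$ triples. If the sum is $2r$, the three positive integers $a_i+r-y_i$ add up to $q+1$, which allows at most $\binom q2$ triples. Therefore
$$0<r^2-N\leq\binom p2+\binom q2\leq\binom{p+q}{2}.$$
In particular $p+q\geq2$, and \eqref{eq:pq} yields
$$2(r^2-N)\leq r(p+q-1)=2r^2-rn.$$
This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of \eqref{eq:slices}, we need only show that $N_m(A)/m^k$ is nonincreasing in $m$ for each nonempty finite lattice-convex set $A\subseteq\Gamma$. If $k=0$, this ratio is constant. If $k=1$, then $A$ is an interval in $\Gamma\cong\Z$, and the ratio equals $\min\{|A|/m,1\}$.

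Let $k=2$. If $N_m(A)=m^2$, the ratio has its largest possible value at $m$, so it cannot be larger at $m+1$. Otherwise Proposition~\ref{prop:planar} gives
\begin{equation}\label{eq:strict}
  \frac{N_{m+1}(A)}{(m+1)^2}\leq\frac{m(m+2)}{(m+1)^2}\cdot\frac{N_m(A)}{m^2}<\frac{N_m(A)}{m^2},
\end{equation}
which completes the proof.
\end{proof}

\begin{remark}
Xue observed that positive normalized counts decrease strictly once a class is missing \cite[Remark~5.3]{Xue}, and \eqref{eq:strict} quantifies this in rank two. The assumption $N_r(A)<r^2$ in Proposition~\ref{prop:planar} is necessary, as $A=\{0,\dots,r\}^2$ shows. Equality in \eqref{eq:planar} is attained for $r=2$ by the triangle with vertices $(-1,0)$, $(2,-1)$, $(0,2)$. Its other lattice points are $(0,0)$, $(1,0)$, $(0,1)$, and the six points represent three classes modulo $2$ and six classes modulo $3$.
\end{remark}

\end{document}
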